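\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{An oscillatory integral proof of the Whittaker Plancherel Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Hilbert bundle and direct integral forms of the Whittaker
Plancherel Theorem from Harish-Chandra's theorem for $L^2(G)$. An integration
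by parts shows that any matrix coefficient of moderate growth can be integrated
against a generic character of a maximal unipotent subgroup. This one fact
yields the holomorphic continuation of the Jacquet integrals, uniform bounds
for them, the unitarity of the Weyl group action and the Parseval formula. No
asymptotic expansions or constant terms of Whittaker functions are used.
\end{abstract}

\section{Introduction}

Let $G$ be a real reductive group, $N$ the unipotent radical of a minimal
parabolic subgroup and $\chi$ a generic unitary character of $N$. The main
result of Wallach's paper \cite{W} (Theorem 36, with Corollary 37 and Theorem
40) says that the Jacquet integrals define a unitary isomorphism of
$L^2(N\backslash G,\chi)$ onto a sum of spaces of invariant sections of Hilbert
bundles. It also gives the inverse and the resulting direct integral. The proof
is the last step of a long argument. It uses the inversion formula of
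\cite{WPT}, the continuation of the Jacquet integrals and the asymptotic
analysis in Chapter 15 of \cite{RRGII}, a convergence theorem of
Beuzart-Plessis \cite{BP1}, and the Maass--Selberg relations of
Harish-Chandra's manuscript \cite{HCV}. The proof below uses none of these. It
assumes the harmonic analysis of $L^2(G)$ and some standard facts, which are
listed in Sections \ref{notation} and \ref{group}.

We follow the plan of Sakellaridis and Venkatesh \cite[\S6.3]{SV}, carried out
for real groups by Beuzart-Plessis \cite[\S2.14]{BP2}: regularize
$\int_N\chi(n)^{-1}F(n)\,dn$ and apply it to the Plancherel formula for $G$.
This is the shortest earlier route that we know to a Parseval formula. Their
regularization applies to tempered $F$ and depends on a delicate convergence
estimate. To identify the multiplicity spaces one then still needs the theory
in Chapter 15 of \cite{RRGII}.

The new step is Theorem \ref{osc}, which regularizes the integral for all $F$
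of moderate growth, using only calculus. It is a real analogue of the $p$-adic
stable integrals of Casselman and Shalika \cite{CS} and Lapid and Mao
\cite[\S2]{LM}. Since it applies to non-unitary induced representations, it
also constructs the Jacquet integrals for all values of the parameter. For the
principal series of $GL(r,\mathbb R)$, Kim \cite{Kim}, following Miller and
Schmid, has continued these integrals by a different integration by parts, in
explicit coordinates on the Schubert cells.

The other intermediate results are known, and we give short proofs of them.
Theorem \ref{discrete} is due to Harish-Chandra and Wallach
\cite{HCV,RRGII,WPT}, and uniform tempered estimates such as (\ref{tempered})
are due to van den Ban \cite{vdB1}. We get both from Lemma \ref{dominate},
which bounds a Whittaker function by ordinary matrix coefficients. Its two
devices are familiar: differentiating only along the opposite parabolic
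subgroup, as one does on spherical spaces (compare \cite{KSS}), and trading
powers of simple roots for derivatives. Lemma \ref{bruhat} is
Harish-Chandra's \cite{HCV}, and our proof is a form of Bruhat's method
(compare \cite{CHM}). The holomorphy and bijectivity in Theorem \ref{jacquet}
are Wallach's \cite{RRGII}, and versions of formula (\ref{factor}) occur in
\cite{SV,LM,WPT}. Proposition \ref{ms} is the form of the Maass--Selberg
relations \cite{HCV,vdB2} that is used in \cite{W}.

\section{Notation}\label{notation}

Throughout, $G$ is in the Harish-Chandra class, the setting of the Plancherel
Theorem of \cite{HCIII}. Fix a Cartan involution $\theta$, an Iwasawa
decomposition $G=NA_oK$ with minimal parabolic subgroup $P_o\supset A_oN$, and
an invariant form $B$ on $\fg$ such that $-B(\theta X,Y)$ is an inner product.
A bar over a subgroup denotes its image under $\theta$. We use the measures
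$dg=a^{-2\rho_o}dn\,da\,dk$ on $G$ and $d\bar g=a^{-2\rho_o}da\,dk$ on
$N\backslash G$. The left and right regular actions are $L$ and $R$.

Write $\chi=e^{i\ell}$ with $\ell:N\to\mathbb R$ a homomorphism, and denote its
differential by $\ell$ as well. That $\chi$ is generic means that for each
simple root $\alpha$ there is $X_\alpha\in\fg_\alpha$ with $\ell(X_\alpha)=1$.
For a representation $\pi$, let $\Wh(\pi)$ be the space of continuous
functionals $\Lambda$ on the smooth vectors with
$\Lambda\circ\pi(n)=\chi(n)\Lambda$ for $n\in N$. Put
$c_{v,w}(g)=\langle\pi(g)v,w\rangle$.

Fix an orthonormal basis $\{X_j\}$ of $\fg$ and put $\Delta=1-\sum X_j^2$. For
a $C^r$ vector $v$ of a unitary representation let
$\|v\|_r^2=\sum\|\pi(x)v\|^2$, summed over the monomials $x$ of degree at most
$r$. For smooth $v$, Nelson's inequality \cite{Nelson} gives
$\|v\|_r\le C_r\|\pi(\Delta)^rv\|$ with $C_r$ independent of $\pi$.

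Let $P={}^oM_PA_PN_P$ be a standard parabolic subgroup and $(\sigma,H_\sigma)$
an irreducible square integrable representation of ${}^oM_P$, of formal degree
$d(\sigma)$. Its $K\cap M_P$-finite coefficients lie in the Harish-Chandra
Schwartz space $\cC({}^oM_P)$ \cite[5.5.4]{RRGI}. We define $\Wh(\sigma)$ using
the restriction of $\chi$ to $N_M=N\cap M_P$, which is generic. This space is
finite dimensional, because the Harish-Chandra module of $\sigma$ is finitely
generated over $U(\fn_M)$ \cite[\S3.7]{RRGI}.

For $\nu\in(\fa_P^*)_{\mathbb C}$ let $\pi_{\sigma,\nu}$ be right translation
on the space $V_\nu$ of $u\in C^\infty(G,H_\sigma)$ such that
\[
u(\bar namg)=a^{\nu-\rho_P}\sigma(m)u(g),\qquad
\bar n\in\bar N_P,\ a\in A_P,\ m\in{}^oM_P.
\]
Restriction to $K$ identifies all the $V_\nu$ with one Fr\'echet space
$H^\infty_{P,\sigma}$, whose $L^2$ completion is $H_{P,\sigma}$. We normalize
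the measure on $N_P$ so that the invariant pairing of $V_\nu$ with
$V_{-\bar\nu}$ is
\[
\langle u,w\rangle=\int_K\langle u(k),w(k)\rangle\,dk
=\int_{N_P}\langle u(n),w(n)\rangle\,dn,
\]
and that on $N_M$ so that $N=N_MN_P$ has the product measure. For $n\in N$ the
operator norm of $\pi_{\sigma,\nu}(n)$ is at most $C\|\Ad(n)\|^\kappa$, with
$C$ and $\kappa$ locally bounded in $\nu$.

If $\nu\in\fa_P^*$ then $\pi_{\sigma,i\nu}$ is unitary and tempered, with
$H^\infty_{P,\sigma}$ as its space of smooth vectors. There are $C,r,d$
depending only on $G$ such that its $C^r$ vectors satisfy
\begin{equation}\label{chh}
|c_{v,w}(ak)|\le Ca^{\rho_o}(1+\|\log a\|)^d\|v\|_r\|w\|_r,
\qquad a\in A_o,\ k\in K.
\end{equation}
This is \cite[Theorem 2]{CHH}, summed over $K$-types and combined with the
estimate for $\Xi$ in \cite[4.5.3]{RRGI}. For smooth $u$, the map
$f\mapsto\pi_{\sigma,i\nu}(f)u$ is continuous from $\cC(G)$ to
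$H^\infty_{P,\sigma}$.

The space $\cC(N\backslash G,\chi)$ consists of the smooth $\varphi$ with
$\varphi(ng)=\chi(n)\varphi(g)$ for which all the seminorms
\[
\sup_{a,k}\ a^{-\rho_o}(1+\|\log a\|)^d|R_x\varphi(ak)|,
\qquad d\ge0,\ x\in U(\fg),
\]
are finite. It embeds continuously and densely in $L^2(N\backslash G,\chi)$.
For $f\in\cC(G)$ put
\[
f_\chi(g)=\int_N\chi(n)^{-1}f(ng)\,dn.
\]
By Harish-Chandra's estimate for integrals over $N$ \cite[7.2.1]{RRGI}, this
converges absolutely and defines a continuous map
$\cC(G)\to\cC(N\backslash G,\chi)$. The image of $C_c^\infty(G)$ consists of
all elements with compact support modulo $N$. These are dense, as one sees by
cutting off in $\log a$. Finally, for $f\in C_c^\infty(G)$, $\Lambda\in\Wh(\pi)$
and smooth $u$, Fubini's theorem gives
\begin{equation}\label{unfold}
\int_{N\backslash G}\Lambda(\pi(g)u)\overline{f_\chi(g)}\,d\bar g
=\Lambda(\pi(\bar f)u).
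\end{equation}

\section{The Plancherel Theorem for $G$}\label{group}

Let $\mathcal E$ be a set of pairs $(P,\sigma)$ with one standard $P$ from each
class of associate cuspidal parabolic subgroups, and one $\sigma$ from each
orbit of $W(A_P)=N_K(A_P)/C_K(A_P)$ on the discrete series of ${}^oM_P$. Let
$W_\sigma$ be the stabilizer of the class $[\sigma]$. Choose an open set
$U_\sigma\subset\fa_P^*$ whose $W_\sigma$-translates are disjoint and cover
$\fa_P^*$ up to a null set.

Let $\mu(\sigma,i\nu)$ be the Plancherel density, in which we include
$d(\sigma)$ and all normalizing constants. It is $W_\sigma$-invariant and of
polynomial growth in $\nu$. Let $\cT$ be the disjoint union of the $U_\sigma$,
with the measure $d\omega=|W_\sigma|\mu(\sigma,i\nu)d\nu$. For
$\omega=(\sigma,\nu)\in\cT$ put $\pi_\omega=\pi_{\sigma,i\nu}$ and
$H_\omega=H_{P,\sigma}$. Let $\cC(G)_{P,\sigma}$ be the closed span in $\cC(G)$
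of the wave packets
$\int\operatorname{tr}(\pi_{\sigma,i\nu}(g^{-1})T(\nu))\mu(\sigma,i\nu)d\nu$,
where $T$ is a Schwartz function involving finitely many $K$-types.

We assume the following theorem. It is due to Harish-Chandra \cite{HCIII} (see
also Chapter 13 and Section 14.12 of \cite{RRGII}). The operators in part 2 are
the normalized intertwining operators of Knapp and Stein \cite{KS}.

\begin{theorem}\label{HC}
1. The map $f\mapsto(\pi_\omega(f))$ extends to a unitary map of $L^2(G)$ onto
$\int_{\cT}^\oplus HS(H_\omega)\,d\omega$, where $HS$ denotes the
Hilbert--Schmidt operators.

2. The representation $\pi_{\sigma,i\nu}$ is irreducible for a dense set of
$\nu\in\fa_P^*$. If $s\in W(A_P)$ and $\tau\in s[\sigma]$, there are unitary
intertwining operators $A(\nu)$ from $\pi_{\sigma,i\nu}$ to $\pi_{\tau,is\nu}$
which are real analytic in $\nu\in\fa_P^*$ on each $K$-type.

3. The sum of the $\cC(G)_{P,\sigma}$ is dense in $\cC(G)$. If
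$f\in\cC(G)_{P,\sigma}$, then $\pi_{\sigma',i\nu}(f)=0$ for every other
$(P',\sigma')\in\mathcal E$ and all $\nu\in\fa_{P'}^*$.
\end{theorem}

\section{An oscillatory integral over $N$}

Let $h\in\fa_o\cap[\fg,\fg]$ satisfy $\alpha(h)=1$ for all simple $\alpha$, and
let $\fg_j$ be the $j$-eigenspace of $\ad h$. Then $\fn=\sum_{j>0}\fg_j$ and
$\bar\fp_o=\sum_{j\le0}\fg_j$. The element $a_t=\exp((\log t)h)$ acts on
$\fg_j$ by $t^j$, and $\ell(a_tna_t^{-1})=t\ell(n)$. Let $y_\chi\in\fg_{-1}$ be
the element with $B(y_\chi,X)=\ell(X)$ for $X\in\fn$. For $Y\in\bar\fp_o$ put
\[
p_Y(n)=B(y_\chi,\Ad(n^{-1})Y),\qquad n\in N.
\]

\begin{lemma}\label{ideal}
Every $\psi\in C_c^\infty(N)$ with $\psi(e)=0$ is a finite sum of functions
$p_Y\phi$ with $\phi\in C_c^\infty(N)$ and $Y\in\fg_j$, $j\le0$.
\end{lemma}

\begin{proof}
We have $p_Y(e)=0$, and the differential of $p_Y$ at $e$ is
$X\mapsto-B([y_\chi,X],Y)$. The map $\ad y_\chi:\fn\to\fp_o$ is injective
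(Lemma \ref{sl2} in the appendix), and $B$ pairs $\fp_o$ perfectly with
$\bar\fp_o$. So we can choose $\dim N$ homogeneous elements $Y$ whose $p_Y$ are
local coordinates at $e$. For $Y\in\fg_j$ we have
$p_Y(a_tna_t^{-1})=t^{1-j}p_Y(n)$. Since $a_tna_t^{-1}\to e$ as $t\to0$, the
only common zero of the chosen $p_Y$ is $e$. Now use Taylor's formula near $e$
and divide by $\sum p_Y^2$ away from $e$.
\end{proof}

For $\kappa\ge0$ let $\mathcal A_\kappa$ be the space of $F\in C^\infty(G)$ for
which the seminorms
\[
\sup_{n\in N}\|\Ad(n)\|^{-\kappa}|L_xR_yF(n)|,\qquad x,y\in U(\fg),
\]
are finite, with the topology that they define. For $\psi\in C_c^\infty(N)$ and
$t\ge1$ put
\[
I_t(\psi,F)=\int_N\psi(a_t^{-1}na_t)F(n)\chi(n)^{-1}dn.
\]

\begin{theorem}\label{osc}
For each $\psi$ and $\kappa$ there is a continuous seminorm $q$ on
$\mathcal A_\kappa$ with $|I_t(\psi,F)|\le q(F)$ for all $t\ge1$. There is a
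linear functional $I$ on $\bigcup_\kappa\mathcal A_\kappa$ such that, for all
$\psi$,
\[
\lim_{t\to\infty}I_t(\psi,F)=\psi(e)I(F).
\]
For $X\in\fn$ we have $I(R_XF)=-I(L_XF)=i\ell(X)I(F)$. If $F$ is integrable
over $N$, then $I(F)=\int_N\chi(n)^{-1}F(n)\,dn$.
\end{theorem}

\begin{proof}
Put $F^t(g)=F(a_tga_t^{-1})$. A change of variable gives
\[
I_t(\psi,F)=t^{2\rho_o(h)}\int_N\psi\,F^te^{-it\ell}\,dn.
\]
Fix a basis $Z_k\in\fg_{j_k}$ of $\bar\fp_o$. For $Y\in\fg_j$, $j\le0$, write
\[
\Ad(n^{-1})Y=Y^+(n)+\sum_kc_k(n)Z_k,\qquad Y^+(n)\in\fn,
\]
and let $V$ be the vector field on $N$ given by $V\phi(n)=R_{Y^+(n)}\phi(n)$.
Then $V\ell=p_Y$. Since $L_YF(n)=-R_{\Ad(n^{-1})Y}F(n)$, we have on $N$
\[
VF^t=-t^j(L_YF)^t-\sum_kt^{j_k}c_k\,(R_{Z_k}F)^t.
\]
For $\phi\in C_c^\infty(N)$ the divergence of $\phi F^te^{-it\ell}V$ has
integral zero. That is,
\begin{equation}\label{parts}
it\,I_t(p_Y\phi,F)=I_t(\operatorname{div}(\phi V),F)-t^jI_t(\phi,L_YF)
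-\sum_kt^{j_k}I_t(c_k\phi,R_{Z_k}F).
\end{equation}
No positive power of $t$ occurs on the right.

Call $m\in\mathbb R$ an exponent if for every $\psi$ there is a continuous
seminorm $q$ on $\mathcal A_\kappa$ with $|I_t(\psi,F)|\le t^mq(F)$ for
$t\ge1$. Every large $m$ is an exponent. If $m$ is an exponent, then Lemma
\ref{ideal} and (\ref{parts}) give, with another $q$,
\begin{equation}\label{gain}
|I_t(\psi,F)|\le t^{m-1}q(F)\qquad\text{when }\psi(e)=0.
\end{equation}
For arbitrary $\psi$ we have $t\frac{d}{dt}I_t(\psi,F)=I_t(\psi',F)$, where
$\psi'(n)=\frac{d}{ds}\psi(a_s^{-1}na_s)|_{s=1}$. Since $\psi'(e)=0$,
\begin{equation}\label{derivative}
\Big|\frac{d}{dt}I_t(\psi,F)\Big|\le t^{m-2}q(F).
\end{equation}
Integrating from $1$ to $t$ shows that $m-1$ is an exponent if $m>1$ is one.
Starting from a large half-integer, we find that $\frac12$ is an exponent. For
$m=\frac12$ the right side of (\ref{derivative}) is integrable on
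$[1,\infty)$. This gives the uniform bound and the existence of the limit. By
(\ref{gain}) the limit vanishes when $\psi(e)=0$, so it has the form
$\psi(e)I(F)$.

If $X\in\fg_j$ with $j>0$, then integration by parts gives
\[
I_t(\psi,R_XF)=i\ell(X)I_t(\psi,F)-t^{-j}I_t(R_X\psi,F).
\]
The same holds with $L_X$ and $-i\ell(X)$. Let $t\to\infty$. The last assertion
follows from dominated convergence.
\end{proof}

Let $v,w$ be smooth vectors of a unitary representation, or let $v\in V_\nu$
and $w\in V_{-\bar\nu}$. Then $c_{v,w}$ lies in some $\mathcal A_\kappa$, and
we put
\[
b(v,w)=I(c_{v,w}).
\]
By the theorem, $b(\cdot,w)$ and $\overline{b(v,\cdot)}$ are Whittaker
functionals for $\chi$. Fix $\psi$ with $\psi(e)=1$ from now on. Then there are
$C$ and $r_o$ such that in every unitary representation
\begin{equation}\label{uniform}
|I_t(\psi,c_{v,w})|\le C\|v\|_{r_o}\|w\|_{r_o},\qquad
|b(v,w)|\le C\|v\|_{r_o}\|w\|_{r_o}.
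\end{equation}

\section{A comparison lemma and the discrete series}

\begin{lemma}\label{dominate}
Given $r$ and $r'$, there is a finite set $S\subset U(\fg)$ with the following
property. If $\pi$ is unitary and $\Lambda\in\Wh(\pi)$ satisfies
$|\Lambda(v)|\le\|v\|_r$, then there are $C^{r'}$ vectors $w_0,w_1$ with
$\|w_j\|_{r'}\le1$ such that
\[
|\Lambda(\pi(ak)v)|\le\sum_{x\in S}\sum_{j=0}^1|c_{\pi(x)v,w_j}(ak)|
\]
for all $a\in A_o$, $k\in K$ and smooth $v$.
\end{lemma}

\begin{proof}
Lemma \ref{parametrix} in the appendix gives $D\in U(\bar\fp_o)$ and
$\phi_0,\phi_1\in C_c^{r+r'}(\bar P_o)$, independent of $\pi$, with
$v=\pi(\phi_0)v+\pi(\phi_1)\pi(D)v$. Take $\eta\in C_c^\infty(N)$ with
$\int\eta\chi=1$, so that $\Lambda=\Lambda\circ\pi(\eta)$. Multiplication
$N\times\bar P_o\to G$ is an open embedding. Hence
$\pi(\eta)\pi(\phi_j)=\pi(f_j)$ with $f_j\in C_c^{r+r'}(G)$.

For $f\in C_c^r(G)$ supported in a fixed compact set we have
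\[
|\Lambda(\pi(f)v)|\le\|\pi(f)v\|_r\le C\|f\|_{C^r}\|v\|.
\]
Thus $\Lambda(\pi(f)v)=\langle v,w(f)\rangle$ for a vector $w(f)$, and
$\pi(g)w(f)=w(R_gf)$. So $w_j=w(f_j)$ is a $C^{r'}$ vector, $\|w_j\|_{r'}$ is
bounded independently of $\pi$ and $\Lambda$, and
\[
\Lambda(v)=\langle v,w_0\rangle+\langle\pi(D)v,w_1\rangle.
\]

Put $E=1-\sum X_\alpha^2$ and $Q(a)=1+\sum a^{2\alpha}$, with sums over the
simple roots. Then $\Lambda(\pi(a)\pi(E)v)=Q(a)\Lambda(\pi(a)v)$. Therefore,
for every $m$,
\[
\Lambda(\pi(ak)v)=\sum_{j=0}^1\langle\pi(ak)\pi(x_j)v,w_j\rangle,\qquad
x_j=Q(a)^{-m}\Ad(k^{-1})\big((\Ad(a^{-1})D^j)E^m\big).
\]
The eigenvalues of $\Ad(a^{-1})$ on $U(\bar\fp_o)$ are monomials in the
$a^\alpha$ with nonnegative exponents. So for large $m$ the $x_j$ stay in a
bounded subset of a finite dimensional subspace of $U(\fg)$. Rescale the $w_j$
and let $S$ be a large multiple of a basis of this subspace.
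\end{proof}

\begin{theorem}\label{discrete}
Let $\sigma$ be an irreducible square integrable representation of $G$. For
$\lambda\in\Wh(\sigma)$ and smooth $v$, the function
$\Phi_{\lambda,v}(g)=\lambda(\sigma(g)v)$ lies in $L^2(N\backslash G,\chi)$.
There is an inner product on $\Wh(\sigma)$ with
\[
\langle\Phi_{\lambda,v},\Phi_{\lambda',v'}\rangle
=(\lambda,\lambda')_\sigma\langle v,v'\rangle.
\]
If $\{\lambda_j\}$ is an orthonormal basis for it, then
\[
b(v,w)=\frac1{d(\sigma)}\sum_j\lambda_j(v)\overline{\lambda_j(w)}.
\]
\end{theorem}

\begin{proof}
Let $w$ be a $C^{\dim N}$ vector. Sobolev's inequality on $N$ gives
\[
|c_{v,w}(ak)|^2\le C\sum_y\int_N|c_{v,\sigma(y)w}(nak)|^2dn,
\]
where $y$ runs over the monomials of degree at most $\dim N$ in a basis of
$\fn$. Integrate against $a^{-2\rho_o}da\,dk$. By the Schur orthogonality
relations the right side becomes a finite multiple of $\|v\|^2$. Lemma
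\ref{dominate} now shows that $v\mapsto\Phi_{\lambda,v}$ is continuous from
$H_\sigma^\infty$ to $L^2(N\backslash G,\chi)$. So
$\langle\Phi_{\lambda,v},\Phi_{\lambda',v'}\rangle$ is a continuous invariant
form in $v,v'$. By Schur's lemma for the $K$-finite vectors it is a multiple of
$\langle v,v'\rangle$. This defines the inner product.

Let $v,w$ be $K$-finite with $\|v\|=1$, and put
$\lambda_w=b(\cdot,w)\in\Wh(\sigma)$. The function $f=c_{v,w}$ lies in
$\cC(G)$. The last assertion of Theorem \ref{osc} gives
$f_\chi=\Phi_{\lambda_w,v}$, and Schur orthogonality gives
$\sigma(\bar f)v=d(\sigma)^{-1}w$. Since $\Phi_{\lambda,v}$ is square
integrable, (\ref{unfold}) extends by continuity to $\cC(G)$. For our $f$ it
reads
\[
(\lambda,\lambda_w)_\sigma=d(\sigma)^{-1}\lambda(w).
\]
Hence $\lambda_w=d(\sigma)^{-1}\sum_j\overline{\lambda_j(w)}\lambda_j$. By
continuity this holds for all smooth $w$.
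\end{proof}

\section{The Jacquet integrals}

Return to a square integrable representation $\sigma$ of ${}^oM_P$, and let
$\{\lambda_j\}$ be an orthonormal basis of $\Wh(\sigma)$. Let
$V_\nu^c\subset V_\nu$ consist of the elements whose support in
$\bar P\backslash G$ lies in the dense open $N$-orbit
$\bar P\backslash\bar PN_P$. Restriction to $N_P$ identifies $V_\nu^c$ with
$C_c^\infty(N_P,H_\sigma^\infty)$. We call $\beta\otimes z$ elementary if
$\beta\in C_c^\infty(N_P)$ and $z\in H_\sigma$ is $K\cap M_P$-finite. The
elementary vectors span a dense subspace of $V_\nu^c$.

\begin{lemma}\label{bruhat}
If $\Lambda\in\Wh(\pi_{\sigma,\nu})$ vanishes on $V_\nu^c$, then $\Lambda=0$.
\end{lemma}

\begin{proof}
Suppose not. The support of $\Lambda$ in $\bar P\backslash G$ is then a
nonempty finite union of non-open $N$-orbits. Let
$O=\bar P\backslash\bar PwN$, $w\in N_K(A_o)$, be one of largest dimension.
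Choose an open set $U$ that meets the support exactly in $O$. We show that
$\Lambda$ vanishes on the space $V^0$ of elements with compact support in $U$,
which is a contradiction.

There is a simple root $\alpha$ with $\Ad(w)X_\alpha\in\bar\fn_P$. Otherwise
$\Ad(w)\fn\subset\fp$, hence $\Ad(w)\fn\supset\fn_P$, and $O$ would be open. It
follows that there is a smooth map $X:U\to\fn$ with
\[
\ell(X)=1\ \text{ on }U,\qquad
\Ad(g)X(\bar Pg)\in\bar\fn_P\ \text{ for }\bar Pg\in O.
\]
Indeed, locally on $O$ we can take $X(\bar Pwn)=\Ad(n^{-1})X_\alpha$, using a
local section of $N\to O$. Both conditions are affine, so local solutions
extend off $O$ and can be patched by a partition of unity.

Write $X=\sum c_jY_j$ in a basis of $\fn$. Let $\delta=\sum R_{Y_j}c_j$, a real
function on $U$. For $u\in V^0$ we have
$\Lambda(\sum R_{Y_j}(c_ju))=i\Lambda(u)$, that is,
$\Lambda(\sum c_jR_{Y_j}u)=\Lambda((i-\delta)u)$. Hence
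\[
\Lambda(Tu)=\Lambda(u),\qquad\text{where }
Tu=\sum_jc_jR_{Y_j}\big((i-\delta)^{-1}u\big).
\]

Let $V^m$ consist of the $u\in V^0$ with $u(g\exp Z)=O(\|Z\|^m)$ as $Z\to0$ in
$\fg$, whenever $\bar Pg\in O$. For such $u$ and $g$ let $u_g(Z)$ be the Taylor
term of degree $m$. Since $O$ is $N$-invariant, each $R_{Y_j}$ preserves $V^m$.
Thus $T$ preserves $V^m$, and
\[
(Tu)_g=(i-\delta(\bar Pg))^{-1}(R_Yu)_g,\qquad Y=X(\bar Pg).
\]
As $u$ is left $\bar N_P$-invariant and $\Ad(g)Y\in\bar\fn_P$,
\[
u(g\exp Z\exp sY)=u\big(g\exp(e^{-s\ad Y}Z)\big).
\]
So $(R_Yu)_g$ is obtained from the polynomial $u_g$ by the derivation induced
by the nilpotent map $-\ad Y$. Therefore
$T^{m\dim\fg+1}V^m\subset V^{m+1}$.

It remains to see that $\Lambda$ vanishes on some $V^m$. It is continuous for a
$C^r$ norm. Let $u\in V^{r+1}$. Choose cutoff functions $\eta_\varepsilon$ on
$\bar P\backslash G$ that equal $1$ near the compact set
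$O\cap\operatorname{supp}u$, are supported within distance $\varepsilon$ of it,
and have $j$-th derivatives $O(\varepsilon^{-j})$. Then
$\Lambda(u)=\Lambda(\eta_\varepsilon u)=O(\varepsilon)$, so $\Lambda(u)=0$.
\end{proof}

\begin{theorem}\label{jacquet}
For $\nu\in(\fa_P^*)_{\mathbb C}$ and $\lambda\in\Wh(\sigma)$ there is a unique
$J_{\sigma,\nu}\lambda\in\Wh(\pi_{\sigma,\nu})$ such that
\begin{equation}\label{jint}
J_{\sigma,\nu}\lambda(u)=\int_{N_P}\chi(n)^{-1}\lambda(u(n))\,dn,
\qquad u\in V_\nu^c.
\end{equation}
It is weakly holomorphic in $\nu$ as a functional on $H_{P,\sigma}^\infty$. The
map $J_{\sigma,\nu}:\Wh(\sigma)\to\Wh(\pi_{\sigma,\nu})$ is bijective, and for
$u\in V_\nu$, $w\in V_{-\bar\nu}$,
\begin{equation}\label{factor}
b(u,w)=\frac1{d(\sigma)}\sum_jJ_{\sigma,\nu}\lambda_j(u)\,
\overline{J_{\sigma,-\bar\nu}\lambda_j(w)}.
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{bruhat}. Put $\hat\beta=\int_{N_P}\chi^{-1}\beta$. If
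$u=\beta\otimes z$ and $w=\beta'\otimes z'$ are elementary, then for $m\in N_M$
and $n\in N_P$
\[
c_{u,w}(mn)=\langle\sigma(m)z,z'\rangle
\int_{N_P}\beta(m^{-1}xmn)\overline{\beta'(x)}\,dx.
\]
This is integrable over $N$, because $c_{z,z'}\in\cC({}^oM_P)$. Integrate it
against $\chi(mn)^{-1}$, first in $n$, and apply Theorem \ref{discrete} to
${}^oM_P$. The result is
\begin{equation}\label{elementary}
b(u,w)=\frac1{d(\sigma)}\sum_j\hat\beta\lambda_j(z)\,
\overline{\hat\beta'\lambda_j(z')}.
\end{equation}

Fix $\beta'$ with $\hat\beta'=1$ and $K\cap M_P$-finite vectors $z_j$ with
$\lambda_k(z_j)=\delta_{jk}$. Let $w_j(\nu)=\beta'\otimes z_j\in V_{-\bar\nu}$,
and define
\[
J_{\sigma,\nu}\lambda_j=d(\sigma)\,b(\cdot,w_j(\nu)).
\]
This is a Whittaker functional, and it satisfies (\ref{jint}) by
(\ref{elementary}). The map $\nu\mapsto w_j(\nu)|_K$ is antiholomorphic into
$H^\infty_{P,\sigma}$. So for fixed $u|_K$ the coefficient $c_{u,w_j(\nu)}$ is
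holomorphic in $\nu$, and locally in $\nu$ it is bounded in some
$\mathcal A_\kappa$. By Theorem \ref{osc}, $b(u,w_j(\nu))$ is a locally bounded
limit of the holomorphic functions $I_t(\psi,c_{u,w_j(\nu)})$. Hence it is
holomorphic.

Formula (\ref{elementary}) is (\ref{factor}) for elementary vectors. Both sides
of (\ref{factor}) are Whittaker functionals in $u$, and their conjugates are
Whittaker functionals in $w$. So Lemma \ref{bruhat} extends the formula first
to all $u$ and then to all $w$.

Injectivity of $J_{\sigma,\nu}$ is clear from (\ref{jint}). If
$\Lambda\in\Wh(\pi_{\sigma,\nu})$ and $z\in H_\sigma^\infty$, then
$\beta\mapsto\Lambda(\beta\otimes z)$ is a $\chi$-equivariant distribution on
$N_P$. So it equals $\hat\beta\lambda(z)$ for a continuous functional
$\lambda$. Equivariance under $N_M$ gives $\lambda\in\Wh(\sigma)$, and
$\Lambda=J_{\sigma,\nu}\lambda$ by uniqueness.
\end{proof}

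Wherever the integral (\ref{jint}) converges absolutely for all $u\in V_\nu$,
it defines a Whittaker functional, which must be $J_{\sigma,\nu}\lambda$. Thus
$J_{\sigma,\nu}$ is the continued Jacquet integral $J_\chi(P,\sigma,\nu)$ of
\cite{W}. For $\nu\in\fa_P^*$, formulas (\ref{factor}) and (\ref{uniform}) give
\begin{equation}\label{jbound}
\frac1{d(\sigma)}\sum_j|J_{\sigma,i\nu}\lambda_j(u)|^2=b(u,u)\le C\|u\|_{r_o}^2.
\end{equation}
Here the norm is that of $\pi_{\sigma,i\nu}$, and $C$ does not depend on $P$,
$\sigma$ or $\nu$.

\section{The bundle and the transform}

From now on $\nu\in\fa_P^*$. The fiber over $(\sigma,\nu)$ is the Hilbert space
$\mathbb W_\sigma=\Wh(\sigma)\otimes H_{P,\sigma}$, on which $G$ acts by
$1\otimes\pi_{\sigma,i\nu}$. A smooth vector $\xi=\sum\lambda_j\otimes u_j$
defines the Whittaker function
\[
\Phi(\sigma,\nu,\xi)(g)=\sum_jJ_{\sigma,i\nu}\lambda_j(\pi_{\sigma,i\nu}(g)u_j).
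\]
Let $\Delta_\nu\ge1$ be the action of $\Delta$ on the fiber and $C_K\ge0$ that
of the Casimir operator of $K$. The Casimir operator of $G$ acts by a scalar
$c_\sigma-\|\nu\|^2$, so $\Delta_\nu=1-c_\sigma+\|\nu\|^2+2C_K$. Thus
$\Delta_\nu$ is comparable with $1+\|\nu\|^2+C_K$, with constants depending
only on $\sigma$. Combining (\ref{jbound}), Lemma \ref{dominate}, (\ref{chh})
and Nelson's inequality, we obtain $C_\sigma,r,d$ independent of $\nu$ with
\begin{equation}\label{tempered}
|\Phi(\sigma,\nu,\xi)(ak)|\le
C_\sigma a^{\rho_o}(1+\|\log a\|)^d\|\Delta_\nu^r\xi\|.
\end{equation}

\begin{proposition}\label{ms}
Let $s\in W(A_P)$ and $\tau\in s[\sigma]$. There is a unique strongly
continuous family of unitary intertwining operators $C_s(\nu)$ from the fiber
over $(\sigma,\nu)$ to the fiber over $(\tau,s\nu)$ such that
\[
\Phi(\tau,s\nu,C_s(\nu)\xi)=\Phi(\sigma,\nu,\xi).
\]
It is real analytic on each $K$-type, and
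$C_{s's}(\nu)=C_{s'}(s\nu)C_s(\nu)$.
\end{proposition}

\begin{proof}
Take $A(\nu)$ from Theorem \ref{HC}. By Theorem \ref{jacquet} there is a
bijection $c(\nu):\Wh(\sigma)\to\Wh(\tau)$ with
\[
J_{\tau,is\nu}(c(\nu)\lambda)=(J_{\sigma,i\nu}\lambda)\circ A(\nu)^{-1}.
\]
Near any given $\nu$ this equation can be solved by evaluating on finitely many
$K$-finite vectors, so $c(\nu)$ is real analytic by Cramer's rule. The operator
$A(\nu)$ preserves matrix coefficients, hence preserves $b$. Also
$d(\tau)=d(\sigma)$. So if $\{\lambda_j'\}$ is an orthonormal basis of
$\Wh(\tau)$, then (\ref{factor}) and the injectivity of $J_{\tau,is\nu}$ give
\[
\sum_jc(\nu)\lambda_j\otimes\overline{c(\nu)\lambda_j}
=\sum_j\lambda_j'\otimes\overline{\lambda_j'}.
\]
This says that $c(\nu)$ is unitary. Put $C_s(\nu)=c(\nu)\otimes A(\nu)$.

When $\pi_{\sigma,i\nu}$ is irreducible, $\xi\mapsto\Phi(\sigma,\nu,\xi)$ is
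injective, by Schur's lemma and the injectivity of $J_{\sigma,i\nu}$. Such
$\nu$ are dense. This gives uniqueness, and uniqueness gives the cocycle
identity.
\end{proof}

The case $s=1$ identifies the fibers attached to equivalent representations. We
therefore have a Hilbert bundle over $W(A_P)[\sigma]\times\fa_P^*$ with
commuting unitary actions of $W(A_P)$ and $G$. An invariant section is the same
as a map $\alpha:\fa_P^*\to\mathbb W_\sigma$ with
$\alpha(s\nu)=C_s(\nu)\alpha(\nu)$ for $s\in W_\sigma$. Let
$\Gamma^2(P,\sigma)$ be the Hilbert space of measurable invariant sections with
\[
\|\alpha\|^2=\frac1{d(\sigma)}\int_{\fa_P^*}\|\alpha(\nu)\|^2
\mu(\sigma,i\nu)\,d\nu<\infty.
\]
Restriction to $U_\sigma$ is a unitary isomorphism
\begin{equation}\label{restrict}
\Gamma^2(P,\sigma)\cong L^2(U_\sigma,\mathbb W_\sigma;d(\sigma)^{-1}d\omega).
\end{equation}
Let $\Gamma_{rd}(P,\sigma)$ be the space of continuous invariant sections for
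which all the seminorms $\sup_\nu\|(1+\|\nu\|^2+C_K)^m\alpha(\nu)\|$ are
finite. It embeds continuously in $\Gamma^2(P,\sigma)$.

\begin{proposition}\label{transform}
The absolutely convergent integrals
\[
\langle\cF_\sigma\varphi(\nu),\xi\rangle
=\int_{N\backslash G}\varphi(g)\overline{\Phi(\sigma,\nu,\xi)(g)}\,d\bar g
\]
define a continuous $G$-map
$\cF_\sigma:\cC(N\backslash G,\chi)\to\Gamma_{rd}(P,\sigma)$. For $f\in\cC(G)$
and smooth $u$,
\begin{equation}\label{onf}
\langle\lambda\otimes u,\cF_\sigma f_\chi(\nu)\rangle
=J_{\sigma,i\nu}\lambda(\pi_{\sigma,i\nu}(\bar f)u).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{tempered}) the integral converges absolutely and is bounded by
$q(\varphi)\|\Delta_\nu^r\xi\|$, with $q$ a continuous seminorm independent of
$\nu$. Since $R_\Delta$ is symmetric, the integral is unchanged if
$(\varphi,\xi)$ is replaced by $(R_\Delta^{r+m}\varphi,\Delta_\nu^{-r-m}\xi)$.
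Hence the vector $\cF_\sigma\varphi(\nu)$ exists, and
\[
\|\Delta_\nu^m\cF_\sigma\varphi(\nu)\|\le q(R_\Delta^{r+m}\varphi)
\qquad\text{for all }m\ge0.
\]
Each $K$-isotypic component is continuous in $\nu$ by dominated convergence,
and the bound shows that their sum converges uniformly. Invariance follows from
Proposition \ref{ms}, and $G$-equivariance from the invariance of $d\bar g$.
Formula (\ref{onf}) is (\ref{unfold}), extended by continuity.
\end{proof}

\section{The Hilbert bundle form of the theorem}

\begin{theorem}\label{main}
The map $\cF=(\cF_\sigma)$ extends to a unitary $G$-isomorphism
\[
\cF:L^2(N\backslash G,\chi)\longrightarrow
\bigoplus_{(P,\sigma)\in\mathcal E}\Gamma^2(P,\sigma).
\]
The inverse image of $\Gamma^2(P,\sigma)$ is the closure of
$\{f_\chi\mid\bar f\in\cC(G)_{P,\sigma}\}$. For
$\alpha\in\Gamma_{rd}(P,\sigma)$,
\begin{equation}\label{inverse}
\cF^{-1}\alpha(g)=\frac1{d(\sigma)}\int_{\fa_P^*}
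\Phi(\sigma,\nu,\alpha(\nu))(g)\,\mu(\sigma,i\nu)\,d\nu.
\end{equation}
\end{theorem}

\begin{proof}
We regard sections as functions on $\cT$ by (\ref{restrict}), and write
$J_\omega=J_{\sigma,i\nu}$.

\emph{Isometry.} Let $f\in C_c^\infty(G)$ and
$F(g)=\langle L_g\bar f,\bar f\rangle$. Then $F\in C_c^\infty(G)$ and
\[
\|f_\chi\|^2=\int_N\chi(n)^{-1}\int_Gf(ng)\overline{f(g)}\,dg\,dn=I(F).
\]
Choose an orthonormal basis $\{v_k\}$ of $K$-finite vectors in each
$H_{P,\sigma}$, and put $u_{\omega,k}=\pi_\omega(\bar f)v_k$. Part 1 of Theorem
\ref{HC} gives
\[
F(g)=\int_{\cT}\sum_k\langle\pi_\omega(g)u_{\omega,k},u_{\omega,k}\rangle\,d\omega,
\qquad
\int_{\cT}\sum_k\|u_{\omega,k}\|_{r_o}^2\,d\omega=\|\bar f\|_{r_o}^2<\infty,
\]
where the last norm is that of the left regular representation. Apply
$I_t(\psi,\cdot)$ to the first identity and let $t\to\infty$. By
(\ref{uniform}) and dominated convergence,
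\[
\|f_\chi\|^2=\int_{\cT}\sum_kb(u_{\omega,k},u_{\omega,k})\,d\omega
=\int_{\cT}\sum_{j,k}|J_\omega\lambda_j(u_{\omega,k})|^2\frac{d\omega}{d(\sigma)}
=\|\cF f_\chi\|^2.
\]
The last two equalities are (\ref{factor}) and (\ref{onf}). So $\cF$ extends to
a $G$-equivariant isometry. By density and Proposition \ref{transform}, its
components agree with the $\cF_\sigma$ on all of $\cC(N\backslash G,\chi)$.

\emph{Surjectivity.} Suppose that
$\alpha(\omega)=\sum_j\lambda_j\otimes\alpha_j(\omega)$ is orthogonal to the
image. Fix $f_1\in C_c^\infty(G)$ and define operators on $H_\omega$ by
\[
S_\omega u=\frac1{d(\sigma)}\sum_j
J_\omega\lambda_j(\pi_\omega(f_1)u)\,\alpha_j(\omega).
\]
We have $\|\pi_\omega(f_1)u\|_{r_o}\le C\|u\|$ uniformly in $\omega$. So
(\ref{jbound}) gives $\|S_\omega\|_{HS}^2\le Cd(\sigma)^{-1}\|\alpha(\omega)\|^2$,
which is integrable over $\cT$. When $f$ has compact support, (\ref{onf})
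extends by continuity to all $u\in H_\omega$. Hence for all
$f_2\in C_c^\infty(G)$
\[
\int_{\cT}\operatorname{tr}(S_\omega\pi_\omega(f_2))\,d\omega
=\big\langle\alpha,\cF\big((\overline{f_1*f_2})_\chi\big)\big\rangle=0.
\]
The surjectivity in part 1 of Theorem \ref{HC} shows that $S_\omega=0$ almost
everywhere. Let $f_1$ run through a Dirac sequence. For almost all $\omega$ we
get $\sum_jJ_\omega\lambda_j(u)\alpha_j(\omega)=0$ for all smooth $u$. The
$J_\omega\lambda_j$ are linearly independent, so $\alpha=0$.

\emph{The summands.} By (\ref{onf}) and part 3 of Theorem \ref{HC}, $\cF$ maps
the space $\{f_\chi\mid\bar f\in\cC(G)_{P,\sigma}\}$ into $\Gamma^2(P,\sigma)$,
and the sum of these spaces is dense in $L^2(N\backslash G,\chi)$. So each of
them has dense image in its summand.

\emph{The inverse.} By (\ref{tempered}) and the polynomial growth of $\mu$, the
right side of (\ref{inverse}) converges absolutely and locally uniformly. Let
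$\varphi\in\cC(N\backslash G,\chi)$ have compact support modulo $N$. By
Fubini's theorem, the integral of that right side against $\bar\varphi$ is
$\langle\alpha,\cF\varphi\rangle=\langle\cF^{-1}\alpha,\varphi\rangle$. This
proves (\ref{inverse}).
\end{proof}

Theorem 36 and Corollary 37 of \cite{W} are the complex conjugate of Theorem
\ref{main} for the character $\chi^{-1}$. Indeed, after conjugation the fiber
is $\overline{\Wh_{\chi^{-1}}(\sigma)}\otimes\bar H_{P,\sigma}$, and the
transform of $\varphi\in\cC(N\backslash G,\chi)$ has the coordinates
\[
\int_{N\backslash G}J_{\chi^{-1}}(P,\sigma,i\nu)(\lambda_j)
(\pi_{\sigma,i\nu}(g)v_k)\,\varphi(g)\,d\bar g.
\]
This is the map $SW_{[P],\sigma,\chi}$ of \cite{W}. The summand becomes the
closure of $\{f_\chi\mid f\in\cC(G)_{P,\sigma}\}$, the $C_s$ become the
operators $CW_{k,\chi}$, and the integrand of (\ref{inverse}) becomes the
pairing with $\Omega_\chi$. The bundle in \cite{W} is the pullback of ours to
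$N_K(A_P)\sigma\times\fa_P^*$, and the additional average over $N_K(A_P)$ there
has no effect on invariant sections. These sections must be understood to
respect the identification of the fibers over equivalent representations
$k\sigma$ and $k'\sigma$. Otherwise a representation of $G$ could be counted
more than once.

\section{The direct integral form of the theorem}

Theorem \ref{main} and (\ref{restrict}) give the decomposition at once, since
the constants $|W_\sigma|/d(\sigma)$ do not affect unitary equivalence.

\begin{corollary}
As a unitary representation of $G$,
\[
L^2(N\backslash G,\chi)\cong\bigoplus_{(P,\sigma)\in\mathcal E}
\int_{\fa_P^*/W_\sigma}^\oplus\Wh(\sigma)\otimes\pi_{\sigma,i\nu}\;
\mu(\sigma,i\nu)\,d\nu,
\]
and $\Wh(\sigma)\cong\Wh(\pi_{\sigma,i\nu})$ for every $\nu$.
\end{corollary}

This is Theorem 40 of \cite{W}. The integral over $\fa_P^*$ displayed there is
to be taken modulo $W_\sigma$, as one sees already for $SL(2,\mathbb R)$, where
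$\nu$ and $-\nu$ give the same representation.

\appendix
\section{Two elementary lemmas}

Both lemmas are standard. We include the proofs for completeness.

\begin{lemma}\label{sl2}
The map $\ad y_\chi$ is injective on $\fn$.
\end{lemma}

\begin{proof}
Write $y_\chi=\sum y_\alpha$ over the simple roots, with
$y_\alpha\in\fg_{-\alpha}$. Each $y_\alpha$ is nonzero because $\chi$ is
generic. The bracket $[\theta y_\alpha,y_\beta]$ is zero for $\alpha\ne\beta$
and is a nonzero multiple of the coroot of $\alpha$ for $\alpha=\beta$. So some
$x=\sum c_\alpha\theta y_\alpha$ satisfies $[x,y_\chi]=2h$. Then
$(x,2h,y_\chi)$ is an $\mathfrak{sl}_2$-triple, and $\ad y_\chi$ is injective
on the sum of the positive eigenspaces of $\ad h$.
\end{proof}

\begin{lemma}\label{parametrix}
Given $r$, there are $D\in U(\bar\fp_o)$ and $\phi_0,\phi_1\in C_c^r(\bar P_o)$
such that $F(e)=\int_{\bar P_o}(\phi_0F+\phi_1R_DF)\,dp$ for all smooth $F$.
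\end{lemma}

\begin{proof}
Let $D=(\sum Z_k^2)^m$ for a basis $\{Z_k\}$ of $\bar\fp_o$. The transpose $D'$
of $R_D$ is elliptic, so $D'u=\delta_e$ has a solution near $e$. By elliptic
regularity $u$ is smooth away from $e$, and it is of class $C^r$ if $m$ is
large. Let $\phi_1$ be $u$ times a cutoff function equal to $1$ near $e$. Then
$\phi_0=\delta_e-D'\phi_1$ is smooth with compact support.
\end{proof}

\end{document}
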